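\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title{Improved bounds for codes with symmetric distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heged\"us, Suda and Xiang proved that a binary code of length $2n$ and constant weight $n$, whose $s$ distances are symmetric about $n/2$, has at most $\binom{2n-1}{s}$ words. We improve this bound for all $2\le s\le n-2$. We gain at least a constant factor whenever $s/n$ is bounded away from $0$, and an exponential factor when $s/n$ tends to a limit in $[0.213,1)$. For $s\ge 0.213n$ we determine the logarithm of the best possible gain up to a constant factor. For fixed odd $r=n-s$, the largest code has order $4^n n^{-r/2}$. We also prove the conjecture of the same authors that equality in their bound forces $s=1$ or $s=n-1$.
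\end{abstract}

\section{Introduction}

How large can a code be if only $s$ distances occur between its words? The number $s$ is called the \emph{degree} of the code, and the classical answers come from counting polynomials of degree at most $s$:
\begin{enumerate}
\item a binary code of length $v$ has at most $\sum_{i\le s}\binom vi$ words \cite{Del73};
\item a code in the Johnson space $J(v,k)$ of $k$-subsets of a $v$-set, with distance $d_J(x,y)=k-|x\cap y|$, has at most $\binom vs$ words \cite{RW}.
\end{enumerate}
Codes attaining the second bound are tight $2s$-designs, which Xiang \cite{Xiang} has classified for $s\ge2$.

Choosing one word from each complementary pair of a self-complementary code leads to sets of distances that are symmetric about their midpoint. For such distances the first bound was lowered by Araya, Harada and Suda \cite{AHS} and by Heged\"us \cite{Heg}. This paper concerns the corresponding problem in $J(2n,n)$.

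\subsection{Upper bounds}

Let $S(C)$ be the set of distances between distinct words of a code $C$. Call $S\subseteq\{1,\dots,n-1\}$ \emph{symmetric} if $a\in S$ implies $n-a\in S$. Call $(n,s)$ \emph{admissible} if $1\le s\le n-1$ and $ns$ is even, that is, if $s\geq 1$ and a symmetric set of size $s$ exists. For such a pair, let $A(n,s)$ be the largest size of a code $C\subseteq J(2n,n)$ such that $S(C)$ is contained in a symmetric set of size $s$. Throughout, $r:=n-s$.

\begin{theorem}[{Heged\"us, Suda and Xiang \cite[Theorem 1.2]{HSX}}]\label{thm:old}
$A(n,s)\le\binom{2n-1}{s}$.
\end{theorem}

The theorem is stated in \cite{HSX} for codes with $S(C)$ itself symmetric; see Section~\ref{sec:fold} for the form above. It is sharp for $s=n-1$, and for $s=1$ when a Hadamard matrix of order $2n$ exists. Our main result improves it for every other degree.

\begin{theorem}\label{thm:main}
There are absolute constants $c,c',L>0$ such that the following hold for all admissible $(n,s)$ with $2\le s\le n-2$.
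\begin{enumerate}
\item We have
\[
A(n,s)\le\Bigl(1-c\,(s/n)^L\Bigr)\binom{2n-1}{s}.
\]
\item If $s\ge0.213n$, then
\[
e^{-c'\Lambda}\binom{2n-1}{s}\le A(n,s)\le e^{-c\Lambda}\binom{2n-1}{s},
\qquad
\Lambda:=\begin{cases} r\ln(n/r), & r\text{ odd},\\ n, & r\text{ even}.\end{cases}
\]
\end{enumerate}
\end{theorem}

The next theorem gives explicit bounds. Its first part halves the lower index of the binomial coefficient, at a cost that does not depend on $s$.

\begin{theorem}\label{thm:explicit}
Let $(n,s)$ be admissible.
\begin{enumerate}
\item With $t:=\lfloor s/2\rfloor$,
\[
\frac1{t+1}\binom{2n}{t}\le A(n,s)\le\frac{2^{2n-1}}{\binom{2n}{\lfloor (n-1)/2\rfloor}}\binom{2n}{t}
=O\left(\sqrt n\,\Bigl(\frac{3\sqrt3}{4}\Bigr)^{n}\binom{2n}{t}\right).
\]
\item If $2\le s\le n/2$ and $2r+1$ does not divide $3\binom s2$, then
\[
A(n,s)\le\binom{2n-1}{s}-\binom{2n-2}{s-2}+\binom{2n-2}{s-3}.
\]
\end{enumerate}
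\end{theorem}

For example, at $s=n/2$ the upper bound drops from $(3.079\ldots+o(1))^n$ to $(2.759\ldots+o(1))^n$. The divisibility excluded in (ii) implies that $2r+1$ divides $3(4n^2-1)$, so it affects only $n^{o(1)}$ values of $s$. It never occurs for $2\le s\le\sqrt n$.

For bounded $r$, the bound of Theorem~\ref{thm:old} has order $4^nn^{-1/2}$. When $r$ is odd we find the true order.

\begin{theorem}\label{thm:top}
\begin{enumerate}
\item There is an absolute constant $K\ge1$ such that, for admissible $(n,s)$ with $r\ge2$,
\[
A(n,s)\le\Bigl(\frac{Kr}{n}\Bigr)^{\lfloor r/2\rfloor}\binom{2n}{n}.
\]
\item For fixed odd $r\ge3$, we have $A(n,n-r)=\Theta(4^nn^{-r/2})$. This order is attained by codes with $S(C)$ symmetric and of size exactly $n-r$.
\end{enumerate}
\end{theorem}

These results do not determine $A(n,s)$ in general. We do not know whether the gain is exponential when $s/n$ tends to a small positive constant. For fixed $s\ge2$ we do not improve the order $n^s$ of Theorem~\ref{thm:old}. We have not computed the constant $L$.

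\subsection{Tight codes}

The case of equality in Theorem~\ref{thm:old} is governed by the polynomial
\begin{equation}\label{eq:Phi}
\Phi_s(z):=\sum_{i=0}^s(-1)^{s-i}p_{s,i}\,z^{\underline{s-i}},
\qquad
p_{s,i}:=\binom si\frac{r^{\overline i}\,(r+1)^{\overline i}}{(2r)^{\overline i}}.
\end{equation}
This is the polynomial of \cite[Theorem 1.4]{HSX}, as one sees from $(2r)^{\overline i}=2^i\,r^{\overline{\lceil i/2\rceil}}(r+1/2)^{\overline{\lfloor i/2\rfloor}}$. It is shown there that equality forces all its zeros to be integers. Using prime gaps and computer searches, \cite[Theorem 1.6]{HSX} shows that this requires $s=1$, $r=1$ or $s\ge5000r(14.5+\ln r)^2$. We remove the last alternative, with a proof that needs no computer.

\begin{theorem}\label{thm:zeros}
Let $r,s$ be positive integers and $n=r+s$. All zeros of $\Phi_s$ are integers if and only if $r=1$, or $s=1$ and $n$ is even.
\end{theorem}

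\begin{corollary}\label{cor:tight}
If $A(n,s)=\binom{2n-1}{s}$, then $s=1$ or $s=n-1$.
\end{corollary}

This proves \cite[Conjecture 1.5]{HSX}. By the reduction in Section~\ref{sec:fold}, the corollary can also be deduced from Xiang's computer-assisted classification \cite{Xiang}. Our proof does not use that classification.

\subsection{Structure of the paper}

Section~\ref{sec:avg} proves Theorems~\ref{thm:explicit}(i) and~\ref{thm:top}. It uses the averaging argument of Bassalygo and Elias \cite{Bas} together with intersection theorems, an approach familiar from work on forbidden distances \cite{Frankl,BCZ}; see also \cite{BCL} for one fixed forbidden distance in the cube. In Section~\ref{sec:scheme} we show that the annihilator polynomial of a nearly tight code has the same top coefficients as $\Phi_s$. Related bounds, which use only the signs of the coefficients, appear in \cite{MN}. Section~\ref{sec:arith} shows that one of the first few coefficients of $\Phi_s$ is not an integer when $2\le s\le r-2$, and proves Theorems~\ref{thm:explicit}(ii) and~\ref{thm:zeros}. The idea of studying these coefficients and the prime factors of their denominators comes from \cite{Xiang,HSX}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

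\subsection{Notation}

We write $[v]=\{1,\dots,v\}$ and identify a set with its characteristic vector. The falling and rising factorials are $x^{\underline i}=x(x-1)\cdots(x-i+1)$ and $x^{\overline i}=x(x+1)\cdots(x+i-1)$. A code $C$ \emph{misses} $d$ if $d\notin S(C)$. Binomial coefficients with a negative lower index are zero.

\section{An averaging method}\label{sec:avg}

\subsection{Codes on a sphere}

We use the theorem of Ray-Chaudhuri and Wilson \cite{RW} in the following form: if $t\le w\le v/2$, then a code in $J(v,w)$ of degree at most $t$ has at most $\binom vt$ words.

\begin{proposition}\label{prop:sphere}
Let $0\le t\le w\le n$, and let $C\subseteq J(2n,n)$ satisfy $|S(C)\cap[w]|\le t$. Then
\[
|C|\le\min\left\{(w+1)\binom{2n}{n},\ 2^{2n-1}\right\}\frac{\binom{2n}{t}}{\binom{2n}{w}}.
\]
\end{proposition}

\begin{proof}
For $z\subseteq[2n]$ let $C_z:=\{x\triangle z: x\in C,\ |x\triangle z|=w\}\subseteq J(2n,w)$. Then
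\begin{equation}\label{eq:count}
\sum_z|C_z|=|C|\binom{2n}{w}.
\end{equation}
The map $x\mapsto x\triangle z$ preserves Hamming distance, which is twice the Johnson distance for sets of equal size. Hence $S(C_z)\subseteq S(C)\cap[w]$, and $|C_z|\le\binom{2n}{t}$. Finally, $C_z$ is empty unless $|z|\in\{n-w,n-w+2,\dots,n+w\}$. The number of such $z$ is at most the minimum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
A symmetric set of size $s$ has exactly $t$ elements below $n/2$. The upper bound is therefore Proposition~\ref{prop:sphere} with $w=\lfloor(n-1)/2\rfloor$, and its asymptotic form follows from Stirling's formula.

For the lower bound, apply \eqref{eq:count} to the whole of $J(2n,n)$ with $w=t$. For some $z$, at least $\binom{2n}{t}/(t+1)$ words $x$ satisfy $|x\triangle z|=t$. Their mutual distances lie in $[t]$. This set is contained in the symmetric set consisting of $1,\dots,t$, of $n-t,\dots,n-1$, and of $n/2$ if $s$ is odd.
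\end{proof}

\subsection{One missing distance}

We need special cases of two known theorems.

\begin{theorem}\label{thm:FR}
There is an absolute constant $\eta>0$ with the following properties.
\begin{enumerate}
\item \textup{(Frankl and R\"odl \cite{FR}; see \cite[Theorem 1]{KL}.)} If $C\subseteq J(2n,n)$ misses a distance $d\in[n/4,n/2]$, then $|C|\le e^{-\eta n}\binom{2n}{n}$.
\item \textup{(Keevash and Long \cite[Theorem 3]{KL}.)} If $q\ge3$ and no two words of $C\subseteq[q]^{2d}$ are at Hamming distance $d$, then $|C|\le q^{2d(1-\eta)}$.
\end{enumerate}
\end{theorem}

Put $\kappa:=\min\{\eta,1\}$.

\begin{lemma}\label{lem:one}
If $C\subseteq J(2n,n)$ misses a distance $d$ with $1\le d\le n/2$, then $|C|\le(d/n)^{\kappa d}\binom{2n}{n}$.
\end{lemma}

\begin{proof}
For $d\ge n/4$ this follows from Theorem~\ref{thm:FR}(i), since $d\ln(n/d)\le n$.

Let $d<n/4$ and $q:=\lfloor n/(2d)\rfloor+1\ge3$. Since $2dq+(n-2d)\le2n$, we can choose in $[2n]$ a set $Z$ of size $n-2d$ and $2d$ blocks of size $q$, all pairwise disjoint. Let $Y$ consist of the sets formed by $Z$ and one point of each block. Then $(Y,d_J)$ is isometric to the Hamming space $[q]^{2d}$. By Theorem~\ref{thm:FR}(ii), $|\pi(C)\cap Y|\le q^{-2\eta d}|Y|$ for every permutation $\pi$ of $[2n]$. Averaging over $\pi$ gives $|C|\le q^{-2\eta d}\binom{2n}{n}$. The result follows because $q^2\ge(n/2d)^2\ge n/d$.
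\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}

Let $h:=\lfloor r/2\rfloor$.

(i) Let $S(C)\subseteq S$, where $S$ is symmetric of size $s$. The set $[n-1]\setminus S$ is symmetric of size $r-1$, so exactly $h$ of its elements are at most $n/2$. Let $d$ be the largest of these.

\medskip\noindent\textbf{Case 1.} $d\le h/\kappa$. We apply Proposition~\ref{prop:sphere} with $w=d$ and $t=d-h$. Since $\binom{2n}{d-h}/\binom{2n}{d}\le(d/n)^h$ and $d+1\le(1+1/\kappa)^h\le(2/\kappa)^h$,
\[
\frac{|C|}{\binom{2n}{n}}\le(d+1)\Bigl(\frac dn\Bigr)^h\le\Bigl(\frac{2h}{\kappa^2n}\Bigr)^h.
\]

\noindent\textbf{Case 2.} $y:=\kappa d/h>1$. Since $d/n\le1/2$ and $y2^{-y}\le1$, we have $(d/n)^y\le2^{1-y}d/n\le2h/(\kappa n)$. By Lemma~\ref{lem:one},
\[
\frac{|C|}{\binom{2n}{n}}\le\Bigl(\frac dn\Bigr)^{yh}\le\Bigl(\frac{2h}{\kappa n}\Bigr)^h.
\]
Thus (i) holds with $K=\kappa^{-2}$.

\medskip
(ii) Here $r=2h+1$, and the upper bound follows from (i). For the lower bound take $S=\{h+1,\dots,n-h-1\}$ and use the construction of Graham and Sloane \cite{GS}. Choose a prime $p$ with $2n<p<4n$. Sort the words containing $[h+1]$ by the power sums $\sum_{a\in x}a^j\bmod p$ for $1\le j\le h$, and let $C$ be a largest class. Then
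\[
|C|\ge p^{-h}\binom{2n-h-1}{n-h-1}=\Omega(4^nn^{-r/2}).
\]
All distances in $C$ are at most $n-h-1$. If $x,y\in C$ had distance $d\in[h]$, then $x\setminus y$ and $y\setminus x$ would be disjoint $d$-subsets of $\mathbb F_p$ with the same first $d$ power sums. Newton's identities exclude this. Hence $S(C)\subseteq S$.

It remains to realize every distance in $S$. Say that two words \emph{conflict} if their distance is not in $S$. Each word conflicts with exactly $2B$ words, itself included, where
\begin{equation}\label{eq:B}
B:=\sum_{i=0}^h\binom ni^2\le\Bigl(\frac{en}{h}\Bigr)^{2h}.
\end{equation}
For each $d\in S$ in turn, choose a pair of words at distance $d$ that conflict with no word chosen earlier. This is possible for large $n$: at most $4nB$ words are excluded, and both members of a random pair at distance $d$ are uniformly distributed. Delete from $C$ the at most $4nB$ words that conflict with a chosen word, and add the chosen words. The new code has $S(C)=S$ and the same order of magnitude. \qed

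\section{The Johnson scheme $J(2n-1,n-1)$}\label{sec:scheme}

\subsection{Removing a coordinate}\label{sec:fold}

Let $C\subseteq J(2n,n)$ have its distances in a symmetric set $S$ of size $s$. Replace each word not containing the point $2n$ by its complement, and then delete this point from every word. A distance $d$ becomes $d$ or $n-d$, so it stays in $S$. We obtain a code of the same size in
\[
\Omega:=J(2n-1,n-1)
\]
with all distances in $S$. In particular, Theorem~\ref{thm:old} follows from the theorem of Ray-Chaudhuri and Wilson. For the rest of this section we regard $C$ as a code in $\Omega$.

We recall some standard facts about Johnson schemes \cite{Del73,Del78}. The space $\RR^\Omega$ is the orthogonal sum of the eigenspaces $V_0,\dots,V_{n-1}$ of the Johnson graph. The sum $P_j:=V_0\oplus\dots\oplus V_j$ consists of the polynomial functions of degree at most $j$, and has dimension $\binom{2n-1}{j}$. The orthogonal projection $E_j$ onto $V_j$ has entries $v_j(d_J(x,y))/|\Omega|$, where $v_j$ is a polynomial of degree $j$.

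A multilinear polynomial is \emph{harmonic} if it is annihilated by $\sum_a\partial/\partial x_a$. In any $J(v,k)$ with $j\le\min\{k,v-k\}$, restriction is a bijection from the homogeneous harmonic polynomials of degree $j$ onto the $j$-th eigenspace.

\subsection{Orthogonality of $\Phi_s$}

\begin{lemma}\label{lem:orth}
Let $r,s\ge1$ and $w(z):=\binom{n-1}{z}\binom{n-1}{z-1}$. Then $\sum_{z=1}^{n-1}w(z)\Phi_s(z)q(z)=0$ for all polynomials $q$ of degree less than $s$. If $r\ge2$, then $\Phi_s$ is a scalar multiple of $\Psi_s:=v_0+\dots+v_s$.
\end{lemma}

\begin{proof}
It suffices to take $q(z)=(n-1-z)^{\underline j}$ with $0\le j<s$. By Vandermonde's identity, for $0\le a\le s$,
\[
\sum_z w(z)\,z^{\underline a}\,(n-1-z)^{\underline j}=(n-1)^{\underline{a+j}}\binom{2n-2-a-j}{n-a}.
\]
Put $a=s-i$ and multiply by $p_{s,i}$. The result is
\[
\frac{(n-1)!\,(2r-1)!}{(r-1)!\,r!\,(n-2-j)!}\cdot\binom si\,(r+i-1)^{\underline j}\,(2r+i)^{\overline{s-1-j}}.
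\]
This is $\binom si$ times a polynomial in $i$ of degree $s-1$, so its alternating sum over $i$ vanishes.

The valencies of $\Omega$ are $\omega(z)=\binom{n-1}{z}\binom nz$. The diagonal entries of $E_iE_j=\delta_{ij}E_j$ give $\sum_z\omega v_iv_j=\delta_{ij}|\Omega|v_j(0)$. Hence $\sum_z\omega\Psi_sg=|\Omega|g(0)$ whenever $\deg g\le s$. Take $g=zq$ and note that $z\omega(z)=nw(z)$. Thus $\Psi_s$ has the same orthogonality property as $\Phi_s$. As $w$ is positive on $n-1>s$ points, this property determines a polynomial of degree $s$ up to a scalar.
\end{proof}

\subsection{Nearly tight codes}

Assume that $s\le n-2$. Expand the annihilator polynomial as
\[
F(z):=\prod_{d\in S}(d-z)=\sum_{j=0}^sf_jv_j(z),
\]
and put
\[
\delta:=\binom{2n-1}{s}-|C|,\qquad b_j:=\binom{2n-2}{j}-\binom{2n-2}{j-1}.
\]

\begin{lemma}\label{lem:equal}
If $0\le j<s$ and $\delta<b_j$, then $f_j=f_{j+1}$.
\end{lemma}

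\begin{proof}
The matrix $T:=\sum_{i\le s}f_iE_i$ has entries $F(d_J(x,y))/|\Omega|$. If $u\in\RR^\Omega$ is supported on $C$, then $Tu$ agrees on $C$ with $F(0)u/|\Omega|$, and $F(0)\ne0$. So these functions $Tu$ form a subspace $W$ of codimension $\delta$ in $P_s$.

Let $\mathcal H$ be the space of homogeneous harmonic polynomials of degree $j$ in $x_2,\dots,x_{2n-1}$. It has dimension $b_j$ and is contained in $V_j$. Split $\Omega$ according to the value of $x_1$ into $\Omega_0\cong J(2n-2,n-1)$ and $\Omega_1\cong J(2n-2,n-2)$. A nonzero $p\in\mathcal H$ restricts to a nonzero element of the $j$-th eigenspace of each part. Hence $x_1p$ is nonzero and orthogonal to all polynomials of degree less than $j$. It has degree at most $j+1$, so $x_1\mathcal H$ is a subspace of $V_j\oplus V_{j+1}$ of dimension $b_j$.

Since $b_j>\delta$, this subspace meets $W$ nontrivially. So there are a nonzero $p\in\mathcal H$ and a function $u$ supported on $C$ with
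\[
Tu=x_1p=y+y',\qquad y\in V_j,\quad y'\in V_{j+1}.
\]
We claim that $y'\ne0$. Otherwise $x_1p$ is an eigenfunction of the Johnson graph that vanishes on $\Omega_0$, so its sum over the neighbours of any $x\in\Omega_0$ is zero. By homogeneity, that sum is $\sum_{a\in x}p(x\setminus\{a\})=(n-1-j)p(x)$. This contradicts the fact that $p$ is nonzero on $\Omega_0$.

On $C$, the function $u$ is a multiple of $x_1p$. Thus both $u$ and $x_1p$ vanish on $\Omega_0$, and both are orthogonal to $(1-x_1)p=(p-y)-y'$. This gives
\[
\langle y,p-y\rangle=\langle y',y'\rangle>0,
\qquad
\langle E_ju,p-y\rangle=\langle E_{j+1}u,y'\rangle.
\]
In particular $y\ne0$. Since $f_jE_ju=y$ and $f_{j+1}E_{j+1}u=y'$, both coefficients are nonzero. The second equation now reads $\langle y',y'\rangle/f_j=\langle y',y'\rangle/f_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $(n,s)$ be admissible with $s\le n-2$.
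\begin{enumerate}
\item If $A(n,s)=\binom{2n-1}{s}$, then all zeros of $\Phi_s$ are integers.
\item If $s\le n/2$ and $p_{s,i}\notin\ZZ$ for some $i\le s$, then
\[
A(n,s)\le\binom{2n-1}{s}-b_{s-i},\qquad\text{and}\qquad b_{s-i}\ge\frac14\binom{2n-1}{s-i}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both $F$ and $\Phi_s$ have leading coefficient $(-1)^s$, so $f_s\Psi_s=\Phi_s$ by Lemma~\ref{lem:orth}. If $\delta=0$, then Lemma~\ref{lem:equal} gives $f_0=\dots=f_s$. Hence $F=\Phi_s$, which proves (i).

For $1\le j\le n/2$ we have $\binom{2n-2}{j}\ge2\binom{2n-2}{j-1}$. So $b_j$ is nondecreasing for $0\le j\le n/2$, and there $b_j\ge\frac12\binom{2n-2}{j}\ge\frac14\binom{2n-1}{j}$. If $\delta<b_{s-i}$, then Lemma~\ref{lem:equal} gives $f_{s-i}=\dots=f_s$, so $\deg(F-\Phi_s)<s-i$. The falling factorials form a $\ZZ$-basis of $\ZZ[z]$, and $F\in\ZZ[z]$. Therefore $p_{s,i}\in\ZZ$, which proves (ii).
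\end{proof}

\section{Coefficients and zeros of $\Phi_s(z)$}\label{sec:arith}

\subsection{Divisibility conditions}

For $a\ge0$, put
\[
m_a:=2r+2a+1,\qquad\gamma_a:=\prod_{l=0}^{2a+1}(2l-2a-1)(2l-2a+1).
\]
The number $\gamma_a$ is a product of odd integers of absolute value at most $2a+3$, and $\gamma_0=-3$.

\begin{lemma}\label{lem:div}
If $s<2a+2$ or $p_{s,2a+2}\in\ZZ$, then $m_a$ divides $\gamma_a\,s^{\underline{2a+2}}$. In particular, if $s\ge2$ and $p_{s,2}\in\ZZ$, then $2r+1$ divides $3\binom s2$.
\end{lemma}

\begin{proof}
Let $i=2a+2$. If $s<i$, then $s^{\underline i}=0$. Otherwise $m_a$ is a factor of $(2r)^{\overline i}$, so by \eqref{eq:Phi} it divides $s^{\underline i}\,r^{\overline i}\,(r+1)^{\overline i}$. Multiply by $4^i$ and use $2r\equiv-2a-1\pmod{m_a}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
By Lemma~\ref{lem:div}, $p_{s,2}\notin\ZZ$. Apply Proposition~\ref{prop:gap}(ii) with $i=2$.
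\end{proof}

We use the following companion of Sylvester's theorem.

\begin{theorem}[Schur \cite{Schur}]\label{thm:schur}
A product of $k$ consecutive odd numbers, each greater than $2k+1$, has a prime factor greater than $2k+1$. The only exceptions are the powers of $3$ for $k=1$, and $25\cdot27$ for $k=2$.
\end{theorem}

\begin{proposition}\label{prop:some}
If $2\le s\le r-2$, then $p_{s,i}\notin\ZZ$ for some $i\le s$.
\end{proposition}

\begin{proof}
Suppose that all $p_{s,i}$ are integers, and let $k:=\lfloor s/2\rfloor$. For $0\le a<k$, the integer $\gamma_as^{\underline{2a+2}}$ is nonzero and has no prime factor greater than $2k+1$. By Lemma~\ref{lem:div}, neither has $m_0m_1\cdots m_{k-1}$. Since $m_0\ge2s+5>2k+1$, Theorem~\ref{thm:schur} leaves two cases: $s\in\{2,3\}$, or $s\in\{4,5\}$ and $m_0=25$. In the first case $m_0\ge2s+5>3\binom s2$. In the second case $3\binom s2\in\{18,30\}$. Both contradict the fact that $m_0$ divides $3\binom s2$.
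\end{proof}

\subsection{Proof of Theorem~\ref{thm:zeros}}

We have $\Phi_1(z)=n/2-z$, which settles the case $s=1$. If $r=1$, every function on $[n-1]$ is a polynomial of degree less than $s$. By Lemma~\ref{lem:orth}, the zeros of $\Phi_s$ are then $1,\dots,n-1$.

Now let $r,s\ge2$ and suppose that all zeros are integers. The values $\Phi_s(1),\dots,\Phi_s(n-1)$ are not all zero, since $n-1>s$. The nonzero ones change sign at least $s$ times. Otherwise some $q$ of degree less than $s$ would make $q\Phi_s$ nonnegative and not identically zero on $[n-1]$, contrary to Lemma~\ref{lem:orth}.

So there are integers $1\le z_0<\dots<z_s\le n-1$ at which $\Phi_s$ is nonzero with alternating signs. Each open interval $(z_{k-1},z_k)$ contains a zero, and hence an integer. Therefore $2s\le n-2$, that is, $s\le r-2$. But $\pm\Phi_s$ is monic with integer zeros, so all $p_{s,i}$ are integers. This contradicts Proposition~\ref{prop:some}. \qed

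\medskip
Corollary~\ref{cor:tight} follows from Theorem~\ref{thm:zeros} and Proposition~\ref{prop:gap}(i).

\subsection{The first few coefficients}

For a uniform gain in Proposition~\ref{prop:gap}(ii), the index $i$ has to be bounded. We obtain this from an auxiliary polynomial, in the manner of Runge's method.

\begin{proposition}\label{prop:first}
There is an absolute constant $L$ such that, whenever $2\le s\le r-2$, we have $p_{s,i}\notin\ZZ$ for some $i\le\min\{L,s\}$.
\end{proposition}

\begin{proof}
Let $\cE_a$ be the set of pairs $(r,s)$ with $2\le s\le r-2$ such that $p_{s,i}\in\ZZ$ for all $i\le\min\{2a+2,s\}$. These sets decrease with $a$, and their intersection is empty by Proposition~\ref{prop:some}. So it suffices to show that some $\cE_a$ is finite.

\medskip\noindent\textbf{Step 1.} \emph{There is a nonzero $P\in\ZZ[X,Y]$ such that $P(2r,s)=0$ for all but finitely many $(r,s)\in\cE_3$.}

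Let $I_a$ be the ideal of $\QQ[X,Y]$ generated by $X+2a+1$ and $Y^{\underline{2a+2}}$. The quotient by $I_a^k$ is spanned by the elements
\[
(X+2a+1)^i\,\bigl(Y^{\underline{2a+2}}\bigr)^j\,Y^l\qquad(i+j<k,\ l<2a+2),
\]
so it has dimension at most $(a+1)k(k+1)$. Take $(k_0,k_1,k_2,k_3)=(36,18,12,9)$. Then
\[
\sum_{a=0}^3(a+1)k_a(k_a+1)=2844<2850=\binom{76}{2}.
\]
Hence some nonzero $P\in\ZZ[X,Y]$ of degree at most $74$ lies in $I_a^{k_a}$ for $a=0,1,2,3$.

By Lemma~\ref{lem:div}, there is a fixed positive integer $N$ such that $m_a^{k_a}$ divides $N\,P(2r,s)$ for all $(r,s)\in\cE_3$ and $0\le a\le3$. The greatest common divisor of any two of $m_0,\dots,m_3$ divides $3$, and $\sum k_a=75$. So the least common multiple of the $m_a^{k_a}$ is at least a constant times $r^{75}$. On the other hand $P(2r,s)=O(r^{74})$, because $s\le r$. Thus $P(2r,s)=0$ when $r$ is large.

\medskip\noindent\textbf{Step 2.} \emph{For each irreducible factor $Q\in\ZZ[X,Y]$ of $P$, there is an $a\ge3$ such that $Q(2r,s)=0$ for only finitely many $(r,s)\in\cE_a$.}

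We may assume that $Q(2r,s)=0$ for infinitely many pairs in $\cE_3$. Along these pairs $r\to\infty$, so $Q$ involves $Y$. Also $s\to\infty$, because $2r+1\le3\binom s2$. We claim that, for some $a\ge3$, the polynomial $Q(-2a-1,Y)$ has no root in $\{0,1,\dots,2a+1\}$.

If $\deg_YQ\ge2$, then by Hilbert's irreducibility theorem \cite[Chapter 9]{Lang} there are infinitely many positive integers $a$ for which $Q(-2a-1,Y)$ is irreducible over $\QQ$ of degree $\deg_YQ$. Such a polynomial has no rational root.

If $\deg_YQ=1$, then $Q=0$ defines a rational function $Y=R(X)$. Along our pairs $R(2r)=s$ tends to infinity and is at most $r$. So $R(X)\sim\lambda X$ with $\lambda>0$. For large $a$, the only root of $Q(-2a-1,Y)$ is $R(-2a-1)$, which is negative. This proves the claim.

For this $a$, the polynomials $Q(-2a-1,Y)$ and $Y^{\underline{2a+2}}$ are coprime in $\QQ[Y]$. So some nonzero integer $\rho$ is a $\ZZ[Y]$-linear combination of them. Let $(r,s)\in\cE_a$ satisfy $Q(2r,s)=0$. Then $m_a$ divides $Q(-2a-1,s)$, and it divides $\gamma_as^{\underline{2a+2}}$ by Lemma~\ref{lem:div}. Hence $m_a$ divides $\gamma_a\rho$, and $r$ is bounded.

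\medskip
Since $P$ has finitely many irreducible factors, the two steps show that $\cE_a$ is finite for large $a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Write $D:=\binom{2n-1}{s}$. We prove (ii) first.

\medskip\noindent\textbf{The lower bound in (ii).}
For even $r$ it follows from $A(n,s)\ge1$ and $D\le4^n$. For odd $r=2h+1\ge3$, take a maximal code with distances in $\{h+1,\dots,n-h-1\}$. With $B$ as in \eqref{eq:B}, it has at least $\binom{2n}{n}/(2B)\ge D/B$ words. Since $r/3\le h\le r/2$ and $r\le0.787n$,
\[
\ln B\le r\ln(3en/r)=O\bigl(r\ln(n/r)\bigr).
\]

\noindent\textbf{The upper bound in (ii).}
By Corollary~\ref{cor:tight}, $A(n,s)<D$. Finitely many pairs can therefore be absorbed by decreasing $c$, and we may assume that $n$ is large. Let $\varepsilon:=\min\{(8K)^{-2},\kappa/4\}$.

\medskip\noindent\textbf{Case 1.} $r\le\varepsilon n$. Here
\[
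D=\frac12\binom{2n}{n}\prod_{j=1}^{r-1}\frac{n-j}{n+j}\ge2^{-r}\binom{2n}{n}.
\]
If $r$ is odd, Theorem~\ref{thm:top}(i) and $\lfloor r/2\rfloor\ge r/3$ give
\[
A(n,s)/D\le(8Kr/n)^{r/3}\le(r/n)^{r/6}.
\]
If $r$ is even, then $n$ and $s$ are both even, so a symmetric set of size $s$ does not contain $n/2$. Lemma~\ref{lem:one} gives $A(n,s)/D\le2^{r-\kappa n/2}\le2^{-\kappa n/4}$.

\medskip\noindent\textbf{Case 2.} $r>\varepsilon n$. Let $H(x):=-x\ln x-(1-x)\ln(1-x)$ and $g(x):=H(x)-H(x/2)$. Then $g(1/2)=\ln2-H(1/4)$. With $\sigma:=s/(2n)$, Theorem~\ref{thm:explicit}(i) and Stirling's formula give
\[
\ln\frac{D}{A(n,s)}\ge2n\bigl(g(\sigma)-g(1/2)\bigr)-O(\ln n).
\]
The function $g$ is strictly concave, because
\[
g''(x)=-\frac1{x(1-x)}+\frac1{x(2-x)}<0.
\]
Moreover $g(0.1065)=0.13115\ldots$ exceeds $g(1/2)=0.13081\ldots$. Hence $g(\sigma)-g(1/2)$ is bounded below by a positive constant on the interval $0.1065\le\sigma\le(1-\varepsilon)/2$. Since $\Lambda\le n$, this proves (ii).

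\medskip\noindent\textbf{Proof of (i).}
If $s\ge r-1$, then $s\ge0.213n$ and $\Lambda$ is bounded below by a positive constant. So (ii) gives a constant factor less than $1$.

If $s\le r-2$, Proposition~\ref{prop:first} provides an $i\le\min\{L,s\}$ with $p_{s,i}\notin\ZZ$. We have $s^{\underline i}\ge(s!)^{i/s}\ge(s/e)^i$. By Proposition~\ref{prop:gap}(ii),
\[
D-A(n,s)\ge\frac14\binom{2n-1}{s-i}\ge\frac14\,\frac{s^{\underline i}}{(2n)^i}\,D\ge\frac14\Bigl(\frac{s}{6n}\Bigr)^LD.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AHS} M. Araya, M. Harada and S. Suda, Quasi-unbiased Hadamard matrices and weakly unbiased Hadamard matrices: a coding-theoretic approach, arXiv:1504.01236.

\bibitem{BCL} J. Balogh, C. Chen and B. Li, Forbidding exactly one Hamming distance, arXiv:2604.05607.

\bibitem{Bas} L. A. Bassalygo, New upper bounds for error correcting codes, \emph{Problemy Peredachi Informatsii} 1(4) (1965), 41--44.

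\bibitem{BCZ} L. Bassalygo, G. Cohen and G. Z\'emor, Codes with forbidden distances, \emph{Discrete Math.} 213 (2000), 3--11.

\bibitem{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{Del78} P. Delsarte, Hahn polynomials, discrete harmonics, and $t$-designs, \emph{SIAM J. Appl. Math.} 34 (1978), 157--166.

\bibitem{Frankl} P. Frankl, Orthogonal vectors in the $n$-dimensional cube and codes with missing distances, \emph{Combinatorica} 6 (1986), 279--285.

\bibitem{FR} P. Frankl and V. R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300 (1987), 259--286.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{Heg} G. Heged\"us, Upper bounds for the size of set systems with a symmetric set of Hamming distances, arXiv:2305.00433.

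\bibitem{HSX} G. Heged\"us, S. Suda and Z. Xiang, Codes with symmetric distances, arXiv:2501.11461.

\bibitem{KL} P. Keevash and E. Long, Frankl--R\"odl type theorems for codes and permutations, \emph{Trans. Amer. Math. Soc.} 369 (2017), 1147--1162. Theorem numbers refer to arXiv:1402.6294.

\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{MN} O. R. Musin and H. Nozaki, Bounds on three- and higher-distance sets, \emph{European J. Combin.} 32 (2011), 1182--1190.

\bibitem{RW} D. K. Ray-Chaudhuri and R. M. Wilson, On $t$-designs, \emph{Osaka J. Math.} 12 (1975), 737--744.

\bibitem{Schur} I. Schur, Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen II, \emph{Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1929), 370--391.

\bibitem{Xiang} Z. Xiang, Classification of tight $2s$-designs with $s\ge2$, arXiv:2312.14778.

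\end{thebibliography}

\end{document}
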